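\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\cA}{\mathcal A}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\ord{\operatorname{ord}}
\newcommand\tr{\operatorname{tr}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\begin{document}

\title[Power residues and transcendence]{Power residues and transcendence\\in the `poor man's ad\`ele ring'}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Luca and Zudilin proved that, for every integer $q>1$, Schur's $q$-Fibonacci numbers give a transcendental element $(F_p(q)\bmod p)_p$ of the `poor man's ad\`ele ring'. Their proof, and its refinement by Matsusaka and Seki, rests on Ford's theorems about divisors of shifted primes. We give a short algebraic proof, in which the counting of primes is replaced by a comparison of $\ell$th, $\ell^2$th and $\ell^3$th power residues for one auxiliary prime~$\ell$. It shows that the element is not a root of any non-zero rational polynomial, for every rational $q\ne0,\pm1$.
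\end{abstract}

\maketitle

%==================================================

\section{Motivation and the main result}
\label{s1}

The finite multiple zeta values of Kaneko and Zagier \cite{KZ} have drawn attention to the $\mathbb Q$-algebra
\[
\cA=\bigg(\prod_p\Fp\bigg)\bigg/\bigg(\bigoplus_p\Fp\bigg),
\]
known as the `poor man's ad\`ele ring'. An element of $\cA$ is a family $\bt=(t_p)_p$ of residues, one for each prime $p$, in which finitely many entries may be ignored.

Rosen \cite{Ro20} calls $\bt$ a \emph{finite algebraic number} if its entries are the terms of prime index, reduced modulo that index, of a rational sequence satisfying a linear recurrence with constant rational coefficients. All other elements are \emph{$\cA$-transcendental}. Every finite algebraic number is a root of a non-zero polynomial $f\in\mathbb Q[x]$ \cite[Theorem~1.4]{Ro20}. Indeed, write $t_n=\sum_iP_i(n)\lambda_i^n$ for large $n$, with the polynomials $P_i$ and the numbers $\lambda_i$ defined over a finite Galois extension $L/\mathbb Q$. Modulo a prime of $L$ above a large $p$, with Frobenius automorphism $\sigma$, we have $t_p\equiv\sum_iP_i(0)\sigma(\lambda_i)$. There are finitely many such sums, and it suffices to take an $f$ that vanishes at all of them.

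Schur's $q$-Fibonacci numbers \cite{Sc17} are given by
\[
F_0(q)=0,\quad F_1(q)=1,\quad F_{k+2}(q)=F_{k+1}(q)+q^kF_k(q)\quad(k\ge0),
\]
and $F_k=F_k(1)$ are the usual Fibonacci numbers. Put $\bF(q)=(F_p(q))_p\in\cA$. Anzawa and Funakura \cite{AF24} proved the transcendence of $\bF(q)$ for square-free $q>1$ under the Generalized Riemann Hypothesis. Luca and Zudilin \cite[Theorem~1.3]{LZ25} proved its $\cA$-transcendence unconditionally for all integers $q>1$. Matsusaka and Seki \cite[Lemma~2.7 and Theorem~3.3]{MS26} then streamlined that argument, and showed for the same $q$ that no non-zero rational polynomial vanishes at $\bF(q)$. The purpose of this note is to give a simpler proof of the following statement, which contains these results.

\begin{theorem}
\label{thm:main}
Let $q\in\mathbb Q\setminus\{0,\pm1\}$. For every non-zero $f\in\mathbb Q[x]$ there are infinitely many primes $p$ such that $f(F_p(q))\not\equiv0\bmod p$. In particular, $\bF(q)$ is $\cA$-transcendental.
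\end{theorem}

The three excluded values are true exceptions: $F_k(0)=1$ for $k\ge1$, the numbers $F_k(1)$ obey the Fibonacci recurrence, and the numbers $t_k=F_k(-1)$ obey $t_{k+4}=t_{k+2}+t_k$.

The idea of the proof is visible in a small example. We write $\ord_p(q)$ for the order of $q$ in $\Fp^*$ and $I_p(q)=(p-1)/\ord_p(q)$ for its index.

\begin{example}
\label{ex:idea}
Let $\ell$ and $p\equiv1\bmod{\ell^3}$ be primes, and suppose that each of $2$, $3$, $5$ is an $\ell$th power, but not an $\ell^2$th power, modulo~$p$. Then $\ell$ divides $I_p(3)$ exactly once, so $2^{I_p(3)}$ is an $\ell^2$th power but not an $\ell^3$th power. The first property gives $2^{I_p(3)}\not\equiv5\bmod p$, and the second gives $2^{I_p(3)}\not\equiv1\bmod p$. Nothing about the size of the index is needed.
\end{example}

\section{Transcendence of the $q$-Fibonacci element}
\label{s2}

Besides textbook facts about number fields, we use two classical results. The first is Schur's polynomial identity, which is also the starting point of~\cite{AF24}.

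\begin{theorem}[\cite{Sc17,An70}]
\label{thm:Schur}
For $n\ge0$, the following identity holds in $\mathbb Z[q]$:
\[
F_{n+1}(q)=\sum_{j\in\mathbb Z}(-1)^jq^{j(5j+1)/2}\qbin{n}{\lfloor(n-5j)/2\rfloor}.
\]
Here $\qbin nk$ is the polynomial $\prod_{i=1}^k(1-q^{n+1-i})/(1-q^i)$ for $0\le k\le n$, and is zero for all other~$k$.
\end{theorem}

The second goes back to Kronecker. It is the easiest case of Chebotarev's theorem, and follows from the simple pole of the Dedekind zeta function at~$1$.

\begin{theorem}[{see \cite[Chapter~7]{Ma77} or \cite[Chapter~VII, \S13]{Ne99}}]
\label{thm:split}
Let $E'/E$ be a Galois extension of number fields of degree~$d$. The prime ideals of $E$ that split completely in $E'$ have Dirichlet density~$1/d$. The prime ideals of $E$ whose residue field has prime order have Dirichlet density~$1$.
\end{theorem}

It is useful to recall how the earlier unconditional proofs \cite{LZ25,MS26} run. Put $n=\ord_p(q)$ and $m=I_p(q)$. Both start from the congruence $F_p(q)\equiv F_{m\pm1}\bmod p$ of \cite[Theorem~1.1]{AF24}, valid when $5\nmid n$. Chebotarev's theorem supplies a positive proportion of primes $p\in[X,2X]$ for which $5\nmid n$ and $m$ exceeds a given constant. Assuming that $\bF(q)$ is algebraic, one bounds the number of these primes in three ranges: $n$ small, $m$ small, and both close to $\sqrt X$. The last range is handled by Ford's deep estimates for shifted primes with a divisor in a given interval~\cite{Fo08}.

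We use none of these three counts. We also do not quote the congruence from \cite{AF24}: the following less precise form of it is enough, has a short proof, and needs no condition on~$n$.

\begin{lemma}
\label{lem:cong}
Let $q\in\Fp^*$ have order $n$, and let $m=(p-1)/n$. Then
\[
F_p(q)=uF_m+F_{m-1}\quad\text{in}\;\Fp,
\]
where $u$ is a sum \textup(possibly empty\textup) of at most two tenth roots of unity in~$\Fp$.
\end{lemma}

\begin{proof}
Over $\Fp[z]$, consider the matrices
\[
T(z)=\begin{pmatrix}1&z\\1&0\end{pmatrix},\qquad
M(z)=T(q^{n-1}z)\dotsb T(qz)T(z),\qquad M=M(1).
\]
By the recurrence, $F_{k+1}(q)$ is the upper left entry of $T(q^{k-1})\dotsb T(q)T(1)$. Hence the upper left entries of $M$ and $M^m$ are $u=F_{n+1}(q)$ and $F_p(q)$, respectively.

The polynomial $\tr M(z)$ has degree less than $n$, because the coefficient of $z$ in $T(z)$ is a nilpotent matrix. It is unchanged by $z\mapsto qz$, which permutes the factors of $M(z)$ cyclically. As $q$ has order $n$, this polynomial is constant, so $\tr M=\tr T(0)^n=1$. Setting $x=0$ in $\prod_{j=0}^{n-1}(x-q^j)=x^n-1$ gives $\det M=-1$. Therefore $M^2=M+I$, so $M^m=F_mM+F_{m-1}I$, and the formula follows.

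It remains to evaluate $u$ by Theorem~\ref{thm:Schur}. For $0<k<n$ we have $\qbin nk=0$, since the numerator vanishes and the denominator does not. Thus only the terms with $\lfloor(n-5j)/2\rfloor\in\{0,n\}$ survive, and there are at most two of them. Each equals $\pm q^{j(5j+1)/2}$, where $n-5j\in\{0,1,2n,2n+1\}$. In all four cases $n$ divides $5j(5j+1)$, so the tenth power of the term is~$1$.
\end{proof}

The second lemma provides primes of the kind used in Example~\ref{ex:idea}. We write $\zeta_k$ for a primitive $k$th root of unity, and recall that for a prime $\ell$ a binomial $x^\ell-a$ is irreducible over a field unless it has a root there.

\begin{lemma}
\label{lem:primes}
Let $K$ be a number field and $S\subset K^*$ a finite set containing no root of unity. For every sufficiently large prime $\ell$, there are infinitely many primes $p\equiv1\bmod{\ell^3}$ with the following property. For some prime ideal $\fp$ of $K$ with residue field $\Fp$, every $s\in S$ reduces to an element of $\Fp^*$ that is an $\ell$th power but not an $\ell^2$th power.
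\end{lemma}

\begin{proof}
Each $s\in S$ is an $\ell$th power in $K$ for only finitely many $\ell$. Indeed, its roots in $K$ have Weil height at most that of $s$, so they form a finite set by Northcott's theorem; and no root serves two exponents, as $s$ is not a root of unity. Let $\ell>\#S$ be so large that $\zeta_\ell\notin K$ and no $s\in S$ is an $\ell$th power in~$K$. Choose an $\ell$th root $r_s$ of each $s$, and put
\[
C=K(\zeta_{\ell^3}),\qquad E=C(r_s:s\in S).
\]

First, $r_s\notin C$. Otherwise $K(r_s)$, which has degree $\ell$ over $K$, would lie in an abelian extension of $K$. It would then be normal over $K$ and contain $\zeta_\ell$, which is impossible because $1<[K(\zeta_\ell):K]<\ell$.

Second, $r_s$ is not an $\ell$th power in $E$. Suppose that $r_s=y^\ell$ with $y\in E$, and let $\sigma\in\Gal(E/C)$. Since $\sigma$ multiplies each generator of $E/C$ by an $\ell$th root of unity, $\sigma^\ell=1$. Since $y^{\ell^2}=s$, we have $\sigma y=\xi y$ with $\xi^{\ell^2}=1$, so $\xi\in C$. Then $y=\sigma^\ell y=\xi^\ell y$, whence $\sigma r_s=\xi^\ell r_s=r_s$. As $\sigma$ was arbitrary, $r_s\in C$, a contradiction.

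Thus each $E(r_s^{1/\ell})/E$ is Galois of degree $\ell$. By Theorem~\ref{thm:split} and the inequality $\#S/\ell<1$, infinitely many prime ideals $\fP$ of $E$ have a residue field $\Fp$ of prime order and split completely in none of these extensions. Discard the finitely many $\fP$ at which $\ell$ or some $r_s$ is not a unit. For the others, $\zeta_{\ell^3}$ keeps its order modulo $\fP$, so $p\equiv1\bmod{\ell^3}$. Also, $r_s$ is not an $\ell$th power modulo $\fP$, since otherwise $\fP$ would split completely in $E(r_s^{1/\ell})$ by Hensel's lemma. In a cyclic group of order divisible by $\ell^2$, this means that $s=r_s^\ell$ is an $\ell$th power but not an $\ell^2$th power. Take $\fp=\fP\cap K$.
\end{proof}

\begin{remark}
\label{rem:credit}
The ingredients have precedents. Lemma~\ref{lem:cong} is a variant of \cite[Theorem~1.1]{AF24}, and passing to a full period of the recurrence goes back to Schur's study of the Rogers--Ramanujan continued fraction at roots of unity \cite{Sc17} (see also \cite{BM04}). Lemma~\ref{lem:primes} is an easy instance of prescribing $\ell$-adic valuations of orders by Kummer theory, a method familiar from the support problem \cite{CS97,Pe09}. The $2$-part of multiplicative orders was used for another transcendence question in $\cA$ by Mihara \cite{Mi26}. The use of Binet's formula to reach congruence \eqref{eq:root} below is taken from Luca and Zudilin \cite{LZ25}. What this note adds is the observation that \eqref{eq:root} can be refuted directly by power residues.
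\end{remark}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $\alpha=(1+\sqrt5)/2$, and let $U\subset\mathbb Z[\zeta_5]$ be the finite set of sums of at most two tenth roots of unity. For $u\in U$ and $m\ge1$, Binet's formula gives
\begin{equation}
\label{eq:Binet}
uF_m+F_{m-1}=c_u\alpha^m+(-1)^m(1-c_u)\alpha^{-m},
\quad\text{where}\; c_u=\frac{u+\alpha^{-1}}{\sqrt5}.
\end{equation}
None of the functions $c_ux\pm(1-c_u)x^{-1}$ is constant. Hence the following Laurent polynomial is non-zero, and we can factor it:
\[
G(x)=\prod_{u\in U}\prod_{\epsilon=\pm1}f\big(c_ux+\epsilon(1-c_u)x^{-1}\big)
=gx^e\prod_{i=1}^k(x-\beta_i),
\]
where $e\in\mathbb Z$ and $g,\beta_1,\dots,\beta_k$ are non-zero algebraic numbers.

The field $K=\mathbb Q(\zeta_5,\beta_1,\dots,\beta_k)$ contains $\alpha$, $g$ and all the $c_u$. Let $S$ consist of $q$, $\alpha$ and those $\beta_i$ that are not roots of unity. Fix a prime $\ell$ that is large enough for Lemma~\ref{lem:primes} and divides the order of none of the remaining~$\beta_i$. Take any $p$ and $\fp$ given by that lemma, with $p$ so large that the $c_u$ and the coefficients of $f$ are integral at $\fp$, while $g$ and the $\beta_i$ are units at~$\fp$. There are infinitely many such $p$, and we show that $f(F_p(q))\not\equiv0\bmod p$ for each of them.

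Suppose otherwise, and put $m=I_p(q)$. The polynomial $x^{10}-1$ splits over $\mathbb Z[\zeta_5]$, so the residue $u$ in Lemma~\ref{lem:cong} is the reduction modulo $\fp$ of an element of~$U$. That lemma and \eqref{eq:Binet} now give $G(\alpha^m)\equiv0\bmod\fp$, so
\begin{equation}
\label{eq:root}
\alpha^m\equiv\beta_i\bmod\fp\quad\text{for some}\;i.
\end{equation}

Write $\alpha\equiv\gamma^a$ and $q\equiv\gamma^b\bmod\fp$, where $\gamma$ generates $\Fp^*$. Since $\ell^3\mid p-1$, for $j\le3$ a residue $\gamma^t$ is an $\ell^j$th power if and only if $\ell^j\mid t$. By the choice of $\fp$, the prime $\ell$ divides each of $a$ and $b$ exactly once. It therefore divides $m=\gcd(b,p-1)$ exactly once, and $am$ exactly twice. Thus
\[
\alpha^m\;\text{is an $\ell^2$th power but not an $\ell^3$th power modulo}\;\fp.
\]
No $\beta_i$ has this property. If $\beta_i\in S$, it is not an $\ell^2$th power modulo $\fp$. If $\beta_i\notin S$, it is a root of unity of order prime to $\ell$, and so is an $\ell^3$th power. This contradicts \eqref{eq:root} and proves the first assertion. The second follows because, as recalled in Section~\ref{s1}, every finite algebraic number is a root of a non-zero rational polynomial.
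\end{proof}

\section{Closing remarks}
\label{s3}

The proof gives slightly more than infinitely many primes. The ideals $\fP$ in the proof of Lemma~\ref{lem:primes} have lower Dirichlet density at least $1-\#S/\ell$, and at most $[E:\mathbb Q]$ of them lie above one rational prime. So the primes with $f(F_p(q))\not\equiv0\bmod p$ have positive lower Dirichlet density.

To refute \eqref{eq:root} we only needed $\alpha$ to be a non-zero algebraic number that is not a root of unity. For example, Bressoud's polynomials $D_n(q)=\sum_{k=0}^nq^{k^2}\qbin nk$ satisfy $D_{p-1}(q)\equiv2^{I_p(q)}\bmod p$ whenever the rational number $q$ is a unit at $p$ \cite[Proposition~3.4]{MS26}. Running the argument with $\alpha=2$ and $G=f$ shows that $(D_{p-1}(q))_p$ is not a root of any non-zero rational polynomial when $q\in\mathbb Q\setminus\{0,\pm1\}$. For integers $q>1$ this is \cite[Theorem~3.5]{MS26}.

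The counting method keeps an advantage in other problems. In the form of \cite[Lemma~2.7]{MS26}, it applies to $(b_{I_p(q)})_p$ for any integer sequence with $|b_m|\to\infty$ and $\log|b_m|=O(m)$. The argument given here instead uses the exponential shape of Binet's formula, and this is what makes the estimates unnecessary for~$\bF(q)$.

%==================================================

\end{document}
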